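\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\e}{\mathrm{e}}

\begin{document}

\title{An elementary proof of strong consistency for estimators of very small
probabilities of multivariate extreme events}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Under a tail large deviation principle (LDP), de Valk proposed two estimators
for probabilities of multivariate events too rare to be observed in the sample,
and showed that they are strongly consistent in the sense of log-probability
ratios. This article gives a short proof of both theorems, using only the
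inequalities of Markov and Chebyshev and the Borel--Cantelli lemma. Counting
observations in unit cubes shows that the empirical and the true distribution
agree on all sets simultaneously, up to a unit displacement, a power of
$\log n$ and a single observation. This one comparison controls the ranks, the
empirical quantiles and the number of stretched observations in the event. An
example shows how the events must be defined if a marginal support has gaps.
\end{abstract}

\begin{quote}
\textbf{Mathematics Subject Classification (2020)}: 60F10, 60G70, 62G32
\end{quote}

\section{Introduction}\label{sec:intro}

Suppose that $n$ independent copies of a random vector have been observed, and
that we need the probability $p$ of an event so extreme that
\begin{equation}\label{eq:range}
\log p\asymp-\log n ,
\end{equation}
with $p$ possibly far below $1/n$. The event is then unlikely to contain any
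observation. A well-established remedy is to move the data towards the event,
count, and correct the count by means of a scaling law. Estimators of this kind
based on regular variation were studied by \citet{dHS}, \citet{Draisma} and
\citet{DdH}. For the range \eqref{eq:range}, \citet{dVb} took the scaling law
from a tail large deviation principle (LDP), and combined it with the quantile
estimators of \citet{dVa}. His main results, Theorems 4 and 5 of \citet{dVb},
assert that the two resulting estimators are strongly consistent on the
logarithmic scale.

The original proof, the only one we know of, treats the marginals and the
dependence with separate tools. For ranks and empirical quantiles, it invokes
two theorems of \citet{SW}. For the counts, it replaces the event by a set that
is closed under dilation, so that uniform convergence of regularly varying
functions and a ratio limit theorem of \citet{Wellner} can be applied to a
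radial variable. It then recovers the given event by constructing auxiliary
continuity sets and subtracting their counts.

We will see that all of this can be replaced by one observation. With
exponential marginals, the sample occupies only $O((\log n)^m)$ unit cubes of
$\mathbb{R}^m$. These are so few that first and second moments control the
counts in all of them at once, and summing over cubes then controls every set
(Lemma~\ref{lem:cubes}). Errors of a unit in position and a power of $\log n$ in
mass are negligible in the range \eqref{eq:range}. Consequently, the shape of
the event plays no part in the probabilistic argument, and uniformity in the
parameters needs no separate proof.

Several ingredients are borrowed. The estimators, the comparison of the
stretched data with exactly standardised data, and the use of inner and outer
approximations of the event are due to \citet{dVb}. Bounding counts in small
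cells by the Markov and Chebyshev inequalities is the standard method for the
random energy model; see \citet{DW} and \citet{JR}. The geometric counterpart is
the convergence of sample clouds onto a limit set (\citet{DMR}, \citet{KR},
\citet{NW}). Passing to a geometric subsequence and interpolating by
monotonicity is familiar from \citet{Etemadi}, and Lemma~\ref{lem:rate} is a
routine covering argument, \emph{cf.} Section 4.1 of \citet{DZ}. No result from
these works is used in the proofs below.

Section~\ref{sec:ldp} specifies the tail model and the events, and
Section~\ref{sec:est} states the theorems. One point of interpretation arises.
\citet{dVb} writes the events as images under the marginal quantile functions,
and treats these as preimages under the marginal standardisation. We prove the
theorems for preimages under the original hypotheses, and for images if in
addition the marginal supports have no gaps near their upper endpoints.
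Section~\ref{sec:example} shows that the statement for images is false without
some such condition. Section~\ref{sec:discussion} comments on the hypotheses,
and all proofs are collected in Section~\ref{sec:proofs}.

Throughout, $\|\cdot\|$ is the maximum norm and $E:=[0,\infty)^m$. For
$S\subset E$, the interior $S^o$, the closure $\bar S$ and the open neighbourhood
\[
S^{\varepsilon}:=\{x\in E:\ \|x-x'\|<\varepsilon\ \text{for some }x'\in S\}
\]
are taken in $E$, as is the open ball $D_\varepsilon(x):=\{x\}^\varepsilon$. We
write $tS:=\{tx:\ x\in S\}$, and $tS^\varepsilon$ means $t(S^\varepsilon)$.
``Eventually'' means for all sufficiently large $n$.

\section{The tail LDP and the events}\label{sec:ldp}

Let $X$ be a random vector in $\mathbb{R}^m$ with continuous marginal
distribution functions $F_1,\dots,F_m$. Put
\[
\Psi_j:=-\log(1-F_j),\qquad q_j(z):=F_j^{-1}(1-\e^{-z}),
\]
with $F_j^{-1}$ the left-continuous inverse. Let $\Psi$ and $Q$ be the maps that
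apply these functions coordinatewise. Then $\Psi\circ Q$ is the identity,
$Y:=\Psi(X)$ has standard exponential marginals, and $X=Q(Y)$ almost surely.
Denote the law of $Y$ by $\mu$. The tail LDP is assumed in its local form: for
all $x\in E$,
\begin{equation}\label{eq:I}
-I(x):=\inf_{\varepsilon>0}\liminf_{t\to\infty}\frac1t\log\mu(tD_\varepsilon(x))
=\inf_{\varepsilon>0}\limsup_{t\to\infty}\frac1t\log\mu(tD_\varepsilon(x)).
\end{equation}

Fix a Borel set $A\subset E$ which is a continuity set of $I$ with positive and
finite rate:\footnote{If \eqref{eq:A} holds with the interior taken in
$\mathbb{R}^m$, then it also holds with the interior taken in $E$.}
\begin{equation}\label{eq:A}
\alpha:=\inf I(A^o)=\inf I(\bar A)\in(0,\infty).
\end{equation}
For $\tau>0$, the event of interest is
\begin{equation}\label{eq:B}
B_{n,\tau}:=\{x\in\mathbb{R}^m:\ \Psi(x)\in(\tau\log n)A\}.
\end{equation}
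It contains the image $Q((\tau\log n)A)$, and both sets have probability
\[
p_{n,\tau}:=P(X\in B_{n,\tau})=\mu((\tau\log n)A).
\]
By Lemma~\ref{lem:rate} below, for every $T>1$,
\begin{equation}\label{eq:p}
\log p_{n,\tau}\sim-\alpha\tau\log n\qquad\text{uniformly in }\tau\ge T^{-1}.
\end{equation}
For the image, we will need the condition
\begin{equation}\label{eq:nogap}
q_1,\dots,q_m\ \text{are continuous on }(z_0,\infty)\text{ for some }z_0>0 .
\end{equation}
It says that each $F_j$ is strictly increasing just below its upper endpoint.

\section{Two estimators and their consistency}\label{sec:est}

Let $X^{(1)},X^{(2)},\dots$ be \emph{iid} copies of $X$, and
$Y^{(i)}:=\Psi(X^{(i)})$. Write $X_{j,1:n}\le\dots\le X_{j,n:n}$ for the order
statistics of the $j$-th coordinate, and likewise for $Y$. With the ranks
$R_{j,n}^{(i)}:=\#\{i'\le n:\ X_j^{(i')}\le X_j^{(i)}\}$, define
$\hat Y_n^{(i)}\in E$ by
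\[
\hat Y_{j,n}^{(i)}:=-\log\bigl(1-(R_{j,n}^{(i)}-\tfrac12)/n\bigr)\in(0,\log 2n].
\]

Let $(k_n)$ be positive integers such that
\begin{equation}\label{eq:k}
c':=\liminf_{n\to\infty}\frac{\log k_n}{\log n}\le
\limsup_{n\to\infty}\frac{\log k_n}{\log n}=:c<1 ,
\end{equation}
and put $y_n:=\log(n/k_n)$. The estimator $\hat q_{j,n}$ of $q_j$ is required to
be the empirical quantile up to $y_n$,
\begin{equation}\label{eq:emp}
\hat q_{j,n}(z)=X_{j,\lfloor n(1-\e^{-z})\rfloor+1:n}\qquad\forall z\in[0,y_n],
\end{equation}
and beyond $y_n$, to satisfy
\begin{equation}\label{eq:nu}
\lim_{n\to\infty}\ \sup_{z\in[y_n,\Lambda y_n]}
\bigl|z^{-1}\Psi_j(\hat q_{j,n}(z))-1\bigr|=0\quad a.s.\qquad\forall\Lambda>1 .
\end{equation}
In \citet{dVb}, the marginals also have log-Generalised Weibull (log-GW) tail
limits, and $\hat q_{j,n}(z)$ is a fitted log-GW quantile for $z>y_n$.
Condition \eqref{eq:nu} is a hypothesis of his theorems as well, and it is all
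that we need to know about the fit.

Let $\hat Q_n$ apply $\hat q_{1,n},\dots,\hat q_{m,n}$ coordinatewise. For
$B\subset\mathbb{R}^m$ and $l>0$, the fraction of the stretched sample in $B$ is
\[
\hat p_n(l,B):=n^{-1}\#\{i\le n:\ \hat Q_n(\hat Y_n^{(i)}/l)\in B\}.
\]
For $\zeta>0$, with $\sup\emptyset:=0$, let
\[
\ell_{n,\zeta}(B):=\sup\{l>0:\ \hat p_n(l,B)\ge(k_n/n)^\zeta\}.
\]
Given $\xi>0$, the first estimator of $P(X\in B)$ is
\[
\hat\pi_n^{\mathrm I}(B):=(k_n/n)^{\xi/\ell_{n,\xi}(B)} .
\]

\begin{theorem}[\citealp{dVb}, Theorem 4]\label{thm:I}
Assume \eqref{eq:I}, \eqref{eq:A} and \eqref{eq:k}--\eqref{eq:nu}, and let
$0<\xi<(1-c')^{-1}$. Then
\begin{equation}\label{eq:claim}
\lim_{n\to\infty}\ \sup_{\tau\in[T^{-1},T]}
\left|\frac{\log\hat\pi_n^{\mathrm I}(B_{n,\tau})}{\log P(X\in B_{n,\tau})}-1\right|=0
\quad a.s.\qquad\forall T>1 .
\end{equation}
Under \eqref{eq:nogap}, the same holds with $Q((\tau\log n)A)$ in place of
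$B_{n,\tau}$.
\end{theorem}

See Subsection~\ref{sub:I} for the proof. The second estimator leaves some
freedom in the amount of stretching. Given $\vartheta\in(0,\xi]$, choose any
$\ell_n(B)\in[\ell_{n,\vartheta}(B),\ell_{n,\xi}(B)]$ and set
\[
\hat\pi_n^{\mathrm{II}}(B):=\hat p_n(\ell_n(B),B)^{1/\ell_n(B)} .
\]

\begin{theorem}[\citealp{dVb}, Theorem 5]\label{thm:II}
For every $\vartheta\in(0,\xi]$ and every such choice of $\ell_n$,
Theorem~\ref{thm:I} holds with $\hat\pi_n^{\mathrm{II}}$ in place of
$\hat\pi_n^{\mathrm I}$.
\end{theorem}

See Subsection~\ref{sub:II} for the proof. Both theorems follow from the next
result, proven in Subsection~\ref{sub:power}. It says that stretching the sample
by $1/l$ raises the probability of the event to the power $l$, for as long as
this power is visible in a sample of size $n$.

\begin{proposition}\label{pro:power}
Assume \eqref{eq:I}, \eqref{eq:A} and \eqref{eq:k}--\eqref{eq:nu}. Almost surely,
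for all $\delta>0$, $T>1$ and $\eta\in(0,1)$, eventually
\begin{equation}\label{eq:power}
2p_{n,\tau}^{(1+\eta)l}-\frac1n\ \le\ \hat p_n(l,B_{n,\tau})\ \le\ p_{n,\tau}^{(1-\eta)l}
\qquad\forall l\ge\delta,\ \tau\ge T^{-1}.
\end{equation}
Under \eqref{eq:nogap}, the same holds with $Q((\tau\log n)A)$ in place of
$B_{n,\tau}$.
\end{proposition}

\section{An example with gaps in the support}\label{sec:example}

This section is not needed for the proofs. It shows that for images,
\eqref{eq:nogap} cannot simply be dropped: an extrapolated quantile may be
accurate and yet lie outside the range of $q_j$.

\begin{example}
Let $m=1$, let $Y$ be standard exponential, and put
\[
X:=\lfloor Y\rfloor+\e^{-2\lfloor Y\rfloor}(Y-\lfloor Y\rfloor).
\]
The distribution function of $X$ is continuous, and its support is the union of
the intervals $J_h:=[h,h+\e^{-2h}]$, $h=0,1,\dots$ We have $|q(z)-z|\le1$ and
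$|\Psi(x)-x|\le1$ for $z,x>0$. Hence $\log q(\lambda y)-\log q(y)\to\log\lambda$
as $y\to\infty$, which is the log-GW limit with index $0$ and scale $1$. Also,
\eqref{eq:I} holds with $I(x)=x$.

Take $k_n=\lceil\sqrt n\,\rceil$, $\xi=1$, $A=[1,\infty)$ and $\tau=1$. With the
true index and scale, the log-GW quantile estimator is $\hat q_n(z)=b_nz$ for
$z\ge y_n$, where $b_n:=X_{n-k_n+1:n}/y_n$. By \eqref{eq:order} below, $b_n\to1$
almost surely, so \eqref{eq:nu} holds. Thus all hypotheses of Theorem 4 of
\citet{dVb} are met.

The image $B:=q([\log n,\infty))$ has probability $1/n$. It is covered by the
$J_h$ with $h\ge\log n-1$, whose lengths are at most $\e^2/n^2$. Fix
$\delta\in(0,1)$ and let $n$ be large. A stretched point with
$\hat Y_n^{(i)}/l\le y_n$ is at most $b_ny_n<\log n-1$, so it misses $B$. The
other stretched points equal $b_n\hat Y_n^{(i)}/l\le b_n(\log2n)/l$, and for
$l>2$ they miss $B$ too. For $l\in[\delta,2]$, they reach only $O(\log n)$ of the
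$J_h$. They are also at least $b_n/(2n)$ apart, since the $\hat Y_n^{(i)}$ are
at least $1/n$ apart, so each $J_h$ with $h\ge\log n-1$ contains at most one of
them. Therefore $n\hat p_n(l,B)=O(\log n)<k_n$ for all $l\ge\delta$. As $\delta$
is arbitrary, $\ell_{n,1}(B)\to0$, and
\[
\frac{\log\hat\pi_n^{\mathrm I}(B)}{\log P(X\in B)}
=\frac{y_n}{\ell_{n,1}(B)\log n}\to\infty\quad a.s.
\]
\end{example}

\section{Discussion}\label{sec:discussion}

The proof gives slightly more than is stated. The exceptional null set comes
from Lemma~\ref{lem:cubes} and \eqref{eq:nu} alone, so it is the same for all
sets $A$ satisfying \eqref{eq:A}. In Theorem~\ref{thm:I}, the upper bound on
$\xi$ serves only to ensure that $(k_n/n)^\xi\ge1/n$ eventually, so $\xi=1$ is
admissible even if $c'=0$.

Independence enters only through the variance bound in Lemma~\ref{lem:cubes}.
Both theorems therefore remain true for pairwise independent copies of $X$,
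provided that \eqref{eq:nu} holds for them. On the other hand, the method says
nothing about the limiting distribution of the estimation error. That would
require assumptions on the speed of convergence in \eqref{eq:I} and
\eqref{eq:nu}.

\section{Proofs and lemmas}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:II}}\label{sub:II}

Fix an outcome for which Proposition~\ref{pro:power} holds, and fix $T>1$. Let
$\eta\in(0,1)$ be so small that $\xi(1+\eta)/(1-\eta)<(1-c')^{-1}$. Since
$\limsup y_n/\log n=1-c'$, eventually
\begin{equation}\label{eq:visible}
(k_n/n)^{\xi(1+\eta)/(1-\eta)}\ge1/n .
\end{equation}
In what follows, $n$ is large and $\tau\in[T^{-1},T]$ is arbitrary. We write
$p:=p_{n,\tau}$, which lies in $(0,1)$ by \eqref{eq:p}, and drop the event
($B_{n,\tau}$ or the image) from the notation.

For $\zeta\in\{\vartheta,\xi\}$, define $\lambda_\zeta$ by
$p^{\lambda_\zeta}=(k_n/n)^\zeta$. By \eqref{eq:p} and \eqref{eq:k},
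\[
\lambda_\zeta=\frac{\zeta y_n}{|\log p|}\ge\frac{\vartheta(1-c)}{4\alpha T}=:2\delta .
\]
Apply \eqref{eq:power} with this $\delta$. For $l>\lambda_\zeta/(1-\eta)$, it gives
$\hat p_n(l)<(k_n/n)^\zeta$. For $l=\lambda_\zeta/(1+\eta)$, it gives
$\hat p_n(l)\ge2(k_n/n)^\zeta-1/n\ge(k_n/n)^\zeta$. Hence
\begin{equation}\label{eq:ell}
\frac{\lambda_\zeta}{1+\eta}\le\ell_{n,\zeta}\le\frac{\lambda_\zeta}{1-\eta}.
\end{equation}
In particular, $\delta\le\ell_n\le\lambda_\xi/(1-\eta)$, so
$p^{(1+\eta)\ell_n}\ge1/n$ by \eqref{eq:visible}. Now \eqref{eq:power} with
$l=\ell_n$ yields $p^{(1+\eta)\ell_n}\le\hat p_n(\ell_n)\le p^{(1-\eta)\ell_n}$,
that is,
\[
p^{1+\eta}\le\hat\pi_n^{\mathrm{II}}\le p^{1-\eta}.
\]
Since $\eta$ can be taken arbitrarily small, the theorem follows.\qed

\subsection{Proof of Theorem~\ref{thm:I}}\label{sub:I}

Take $\vartheta=\xi$ in the preceding proof. By definition,
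$\hat\pi_n^{\mathrm I}=p^{\lambda_\xi/\ell_{n,\xi}}$, and by \eqref{eq:ell}, the
exponent lies in $[1-\eta,1+\eta]$.\qed

\subsection{Proof of Proposition~\ref{pro:power}}\label{sub:power}

Fix an outcome for which Lemmas~\ref{lem:cubes} and~\ref{lem:marg} hold, and take
$\varepsilon$ and $G$ from Lemma~\ref{lem:rate} with $\kappa=\eta/2$. Put
\[
s:=\tau\log n,\qquad t:=ls\ge(\delta/T)\log n,\qquad
W^{(i)}:=\Psi(\hat Q_n(\hat Y_n^{(i)}/l))/s .
\]
Then $\hat p_n(l,B_{n,\tau})$ is the fraction of the $i\le n$ with $W^{(i)}\in A$.
All estimates below are uniform in $l\ge\delta$ and $\tau\ge T^{-1}$.

Eventually $1/t<\varepsilon/2$ and, by \eqref{eq:close},
$\|W^{(i)}-Y^{(i)}/t\|<\varepsilon/2$ for all $i\le n$. Since
$G^\varepsilon\subset A$,
\[
Y^{(i)}\in(tG)^1\quad\Longrightarrow\quad W^{(i)}\in A
\quad\Longrightarrow\quad Y^{(i)}\in tA^{\varepsilon/2}.
\]
Apply Lemma~\ref{lem:cubes} to $tG$ and to $tA^{\varepsilon/2}$, noting that
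$(tA^{\varepsilon/2})^1\subset tA^\varepsilon$, and then apply
Lemma~\ref{lem:rate}. This gives
\[
K_n^{-1}\e^{-(1+\eta/2)\alpha t}-\frac1n\ \le\ \hat p_n(l,B_{n,\tau})\ \le\
K_n\e^{-(1-\eta/2)\alpha t}.
\]
As $2K_n=\e^{o(t)}$, and $p_{n,\tau}^l=\e^{-\alpha t(1+o(1))}$ by \eqref{eq:p}, we
obtain \eqref{eq:power}.

Now assume \eqref{eq:nogap}. A point $x$ with $x=Q(\Psi(x))$ belongs to $Q(sA)$ if
and only if $\Psi(x)\in sA$. So it suffices to check that eventually, each
coordinate $x_j=\hat q_{j,n}(z)$ with $0<z\le\delta^{-1}\log2n$ satisfies
$x_j=q_j(\Psi_j(x_j))$. If $z\le y_n$, then $x_j$ is an observation, and almost
surely all observations have this property. If $z>y_n$, then
$w:=\Psi_j(x_j)\in(z_0,\infty)$ by \eqref{eq:nu} and \eqref{eq:k}. Hence the
level set $\{\Psi_j=w\}=[q_j(w),q_j(w+)]$ is a single point.\qed

\subsection{Lemmas}

Let $\mu_n$ be the empirical distribution of $Y^{(1)},\dots,Y^{(n)}$, and put
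$K_n:=(\log n)^{2m+3}$.

\begin{lemma}\label{lem:cubes}
Almost surely, eventually, all Borel sets $S\subset E$ satisfy
\begin{equation}\label{eq:cubes}
\mu_n(S)\le K_n\,\mu(S^1)\qquad\text{and}\qquad
\mu(S)\le K_n\bigl(\mu_n(S^1)+1/n\bigr).
\end{equation}
\end{lemma}

\begin{proof}
For $d\in\mathbb{N}$, divide $[0,d)^m$ into $d^m$ half-open unit cubes $C$. Put
$a:=d^{m+2}$ and $N_n(C):=n\mu_n(C)$, and consider the statements
\begin{enumerate}
\item[(i)] $Y^{(i)}\in[0,d)^m$ for all $i\le2^{d+1}$;
\item[(ii)] $N_{2^{d+1}}(C)\le a\,2^{d+1}\mu(C)$ for all $C$;
\item[(iii)] $2^d\mu(C)\le2N_{2^d}(C)+a$ for all $C$.
\end{enumerate}
The marginals are exponential, so (i) fails with probability at most
$m2^{d+1}\e^{-d}$. For a given cube, (ii) fails with probability at most $1/a$
by Markov's inequality. For (iii) to fail at a given cube, the mean
$M:=2^d\mu(C)$ of $N_{2^d}(C)$ must exceed $a$, and $N_{2^d}(C)$ must be less
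than $M/2$. Its variance is at most $M$, so by Chebyshev's inequality, this has
probability at most $4/a$. The total probability of failure is thus at most
$2m(2/\e)^d+5d^{-2}$. By the Borel--Cantelli lemma, almost surely (i)--(iii) hold
for all large $d$.

For such $d$ and $2^d\le n<2^{d+1}$, monotonicity of $N_n(C)$ in $n$ gives
\[
\mu_n(C)\le2a\,\mu(C),\qquad\mu(C)\le4\mu_n(C)+2a/n .
\]
Sum these inequalities over the cubes that meet $S$, all of which lie in $S^1$.
Outside $[0,d)^m$, $\mu_n$ has no mass, and $\mu$ has mass at most $m\e^{-d}$,
which is below $1/n$ for large $d$. Hence
\[
\mu_n(S)\le2a\,\mu(S^1),\qquad\mu(S)\le4\mu_n(S^1)+(2ad^m+1)/n .
\]
Since $ad^m=O((\log n)^{2m+2})$, \eqref{eq:cubes} follows.
\end{proof}

\begin{lemma}\label{lem:marg}
Assume \eqref{eq:k}--\eqref{eq:nu}. Almost surely, for every $\delta>0$,
\begin{equation}\label{eq:close}
\sup_{l\ge\delta}\ \max_{i\le n}\
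\bigl\|\Psi(\hat Q_n(\hat Y_n^{(i)}/l))-Y^{(i)}/l\bigr\|=o(\log n).
\end{equation}
\end{lemma}

\begin{proof}
Fix $j$. For $1\le r\le n$, let $v:=Y_{j,n-r+1:n}=\Psi_j(X_{j,n-r+1:n})$. Use the
first inequality in \eqref{eq:cubes} with $S=\{x:x_j\ge v\}$, and the second with
$S=\{x:x_j\ge v+1\}$. As at least $r$ observations have $Y_j^{(i)}\ge v$ and at
most $r-1$ have $Y_j^{(i)}>v$, we get $r/n\le K_n\e^{1-v}$ and
$\e^{-v-1}\le K_nr/n$. So eventually,
\begin{equation}\label{eq:order}
\max_{1\le r\le n}\bigl|Y_{j,n-r+1:n}-\log(n/r)\bigr|\le1+\log K_n=o(\log n).
\end{equation}

An observation of rank $n-r+1$ has $Y_j^{(i)}=Y_{j,n-r+1:n}$, while
$\hat Y_{j,n}^{(i)}=\log(n/(r-\frac12))$ is within $\log2$ of $\log(n/r)$. Hence
\begin{equation}\label{eq:ranks}
\max_{i\le n}\bigl|\hat Y_{j,n}^{(i)}-Y_j^{(i)}\bigr|=o(\log n).
\end{equation}
For $z\le y_n$, \eqref{eq:emp} gives $\Psi_j(\hat q_{j,n}(z))=Y_{j,n-r+1:n}$ with
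$r=\lceil n\e^{-z}\rceil$. Here $z$ is within $\log2$ of $\log(n/r)$, because
$n\e^{-z}\ge k_n\ge1$, so \eqref{eq:order} applies again. For
$y_n<z\le\delta^{-1}\log2n$, \eqref{eq:nu} applies, because $\log2n=O(y_n)$ by
\eqref{eq:k}. Together,
\begin{equation}\label{eq:quant}
\sup_{0\le z\le\delta^{-1}\log2n}\bigl|\Psi_j(\hat q_{j,n}(z))-z\bigr|=o(\log n).
\end{equation}
Take $z=\hat Y_{j,n}^{(i)}/l$ in \eqref{eq:quant} and combine with
\eqref{eq:ranks} to obtain \eqref{eq:close}.
\end{proof}

\begin{lemma}\label{lem:rate}
Assume \eqref{eq:I} and \eqref{eq:A}. For every $\kappa\in(0,1)$, there are
$\varepsilon>0$ and a ball $G$ with $G^\varepsilon\subset A$ such that for all
large $t$,
\[
\e^{-(1+\kappa)\alpha t}\le\mu(tG)\le\mu(tA)\le\mu(tA^\varepsilon)
\le\e^{-(1-\kappa)\alpha t}.
\]
\end{lemma}

\begin{proof}
Choose $x\in A^o$ with $I(x)<(1+\kappa)\alpha$, and $\rho>0$ with
$D_{2\rho}(x)\subset A$. The ball $G:=D_\rho(x)$ satisfies the lower bound by
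\eqref{eq:I}, and $G^\varepsilon\subset A$ whenever $\varepsilon\le\rho$.

Since $I\ge\alpha$ on $\bar A$, by \eqref{eq:I} the compact set
$\bar A\cap[0,\alpha]^m$ is covered by finitely many open balls $D$ with
$\limsup_{t\to\infty}t^{-1}\log\mu(tD)<-(1-\kappa)\alpha$. Let $U$ be the union of
these balls and the set $\{x\in E:\|x\|>\alpha\}$. As
$P(\|Y\|>\alpha t)\le m\e^{-\alpha t}$, we have
$\mu(tU)\le\e^{-(1-\kappa)\alpha t}$ for large $t$. Finally, $E\setminus U$ is
compact and disjoint from $\bar A$, so $A^\varepsilon\subset U$ for some
$\varepsilon\in(0,\rho]$.
\end{proof}

\end{document}
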